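\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper,left=30mm,right=30mm,top=35mm,bottom=35mm]{geometry}

\newtheorem{defin}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\theta{\vartheta}
\def\R{\mathbb{R}}
\def\d{\,{\rm d}}
\def\La{\Lambda^\alpha}
\def\sign{{\rm sign}}
\def\one{{\bf 1}}
\def\br#1{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE Fractional Keller--Segel limit of a kinetic model\\[4pt] beyond blow-up}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\noindent{\bf Abstract.} The two-dimensional Keller--Segel system with fractional diffusion of order $1<\alpha<2$ is derived, for all times and for arbitrary mass, from a nonlinear kinetic model with a fat-tailed equilibrium and an unregularized Poisson equation for the chemo-attractant. The limit is a measure solution without defect measure. At every positive time its singular set has finite $(2-\alpha)$-dimensional Hausdorff measure. It is unique up to the blow-up time, and for all times in the radially symmetric case. Concentrated populations collapse to point aggregates, but all aggregates evaporate by a time determined by the total mass. The proofs rest on a contraction estimate for the biased runs, on the moment method, and on a regularity criterion for measure solutions.

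\vskip 1cm

\section{Introduction}

This work is concerned with the behavior as $\eps\to0$ of a distribution $f_\eps(x,v,t)$ of cells with positions $x\in\R^2$ and velocities $v\in\R^2$, which is governed by
\begin{equation}\label{kinetic}
\begin{array}{rcll}
\eps^\alpha \partial_t f_\eps + \eps v \cdot \nabla_x f_\eps & = & Q_\eps (f_\eps) & \text{in } \R^2 \times \R^2\times \R^+ \,,\\
f_\eps (t = 0)  & = & f_\eps^{in} & \text{in } \R^2 \times \R^2 \,,
\end{array}
\end{equation}
with $0<\eps\le1$ and
\begin{align*}
  &Q_\eps(f) = \int \big(T_\eps(v'\to v)f' - T_\eps(v\to v')f\big)\d v' \,,\\
  &T_\eps(v'\to v) = \big(1+ \eps^{\alpha-1}\Phi(v,v',c_\eps(x,t))\big) M(v) \,.
\end{align*}
The field $c_\eps=\nabla_x S_\eps$ is the gradient of a chemo-attractant which the cells produce according to $-\Delta S_\eps=\rho_\eps$, that is,
\begin{equation}\label{poisson}
  c_\eps = K*\rho_\eps\,,\qquad K(x)=-\frac{x}{2\pi|x|^2}\,,\qquad \rho_\eps=\rho_{f_\eps}:=\int f_\eps\d v\,.
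\end{equation}
The equilibrium $M$ is a positive, continuous, rotationally symmetric probability density with
\begin{equation}\label{tail}
  M(v)=\gamma|v|^{-2-\alpha}\quad\text{for }|v|\ge1\,,\qquad 1<\alpha<2\,,\quad\gamma>0\,.
\end{equation}
The assumptions on the turning kernel are stated in terms of $G:=(1+\Phi)M$. With $\br{c}=(1+|c|^2)^{1/2}$ and with some $c_0>0$, we require
\begin{align}
 & G\ge0\,,\qquad \int G(v,v',c)\d v=1\,,\qquad \int v\,G(v,v',c)\d v=c\,,\label{G1}\\
 & G(v,v',c)\le \frac{C}{\br{c}^2}\Big\langle\frac{v}{\br{c}}\Big\rangle^{-q},\qquad
   q=\left\{\begin{array}{ll}2+\alpha&\text{for }|c|\le c_0\,,\\ 6&\text{for }|c|>c_0\,,\end{array}\right.\label{G2}\\
 & |G(v,v',c)-G(v,v',\tilde c)|\le C_R\,|c-\tilde c|\,\br{v}^{-2-\alpha}\qquad\text{for }|c|,|\tilde c|\le R\,.\label{G3}
\end{align}
The collision operator then takes the form
$$
  Q_\eps(f)=(1-\eps^{\alpha-1})\rho_fM+\eps^{\alpha-1}\Gamma(f)-f\,,\qquad
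  \Gamma(f):=\int G(v,v',K*\rho_f)f'\d v'\,.
$$
Integrals without a specified domain are taken over $\R^2$, and $\|\cdot\|_p$ is the norm of $L^p({\rm d}x)$.

The model describes a run-and-tumble motion with constant tumbling frequency. Most runs are unbiased, and because of \eqref{tail} they add up to a L\'evy flight. A fraction $\eps^{\alpha-1}$ of the runs is directed. By \eqref{G1} their mean velocity is the chemical gradient, which is the linear response postulated in the Keller--Segel model. Condition \eqref{G2} says that the aim of the cells is imperfect: the directed velocities are spread over a region of diameter comparable to $\br{c}$. An example is
\begin{equation}\label{example}
  G(v,c)=\frac1{2\pi\br{c}^2}\exp\Big(-\frac{|v-c|^2}{2\br{c}^2}\Big)\,.
\end{equation}
For constant $c$, our kernels satisfy Assumption B of Aceves-S\'anchez and Schmeiser \cite{AS}. Their model kernel, a multiple of $c\cdot v/|v|$, is admissible for small $|c|$ and can be continued to large $|c|$ by convex combination with \eqref{example}.

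Fractional diffusion limits of linear kinetic equations go back to \cite{MMM,Mellet}; see \cite{BM} for a general theory. A drift caused by a \emph{prescribed} field has been included in \cite{AS} and \cite{AM}. In the application to chemotaxis, which motivates \cite{AS}, the field is generated by the cells, and the expected limit is the fractional Keller--Segel system \cite{Escudero}
\begin{equation}\label{macro}
  \partial_t\rho+\nabla_x\cdot(\rho\,K*\rho)+A\La\rho=0\,,\qquad
  A=\gamma\int\frac{w_1^2|w|^{-2-\alpha}}{1+w_1^2}\d w\,,
\end{equation}
where $\La=(-\Delta)^{\alpha/2}$. A system of this type has been obtained from a kinetic model by Bellouquid, Nieto, and Urrutia \cite{BNU}. However, solutions of \eqref{macro} of any mass may blow up in finite time \cite{BK,LRZ}, and the available existence results are local in time or need small data (see \cite{LS} and the references there). A limit which is valid only for regular solutions thus ends when aggregation begins.

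The same obstacle is met with ordinary diffusion. The kinetic models of Chalub, Markowich, Perthame, and Schmeiser \cite{CMPS} have global solutions, but their Keller--Segel limit is local in time, and other kinetic models blow up themselves \cite{BC}. Continuations of the classical planar Keller--Segel system after blow-up have been constructed by regularizing the macroscopic equations \cite{Poupaud,DS,LSV}. They involve a defect measure and depend on the regularization. For radial solutions in higher dimensions see \cite{Fl}, and for a one-dimensional kinetic limit with aggregates but without diffusion see \cite{JV}. To our knowledge, no diffusion limit of a kinetic chemotaxis model has been carried beyond the blow-up time, and no continuation of the solutions of \eqref{macro} has been known. Both are provided here.

The weighted $L^2$ estimate of \cite{AS} needs $c\in W^{1,\infty}$, and no uniform bound in any $L^p$, $p>1$, can survive aggregation. Our substitute is the bound $\|\rho_\eps\|_2\le C\eps^{-1/2}$. It comes from the observation that, because of $\nabla\cdot c_\eps=-\rho_\eps$, the field cannot be weak on a large part of a dense cluster. The directed runs are therefore long enough to disperse the cluster. With this bound, the moment method of Mellet \cite{Mellet} gives \eqref{macro} up to a defect measure in the spirit of Poupaud \cite{Poupaud}, which is carried by the point aggregates. We then prove that such a defect has to vanish. The regularity of the limit is studied by an induction over scales, modelled on that of Caffarelli, Kohn, and Nirenberg \cite{CKN}. For $\alpha=2$, regularity under a smallness condition on the local mass is known from \cite{SS,LSV}.

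As in \cite{SS,Poupaud}, the nonlinearity is extended to measures by symmetrization, using the bounded function
$$
  H_\phi(x,y):=-\frac{(\nabla\phi(x)-\nabla\phi(y))\cdot(x-y)}{4\pi|x-y|^2}\,,\qquad x\ne y\,.
$$
Narrow convergence of measures means convergence against bounded continuous functions.

\begin{defin}\label{def}
A \emph{measure solution} of \eqref{macro} is a narrowly continuous family $(\rho_t)_{t\ge0}$ of nonnegative measures on $\R^2$ with constant mass $m\in(0,\infty)$, such that
\begin{equation}\label{weak}
  \frac{\rm d}{{\rm d}t}\int\phi\d\rho_t={\cal B}(\rho_t,\phi):=-A\int\La\phi\d\rho_t+\iint_{x\ne y}H_\phi(x,y)\d\rho_t(x)\d\rho_t(y)
\end{equation}
holds in the sense of distributions on $(0,\infty)$ for every $\phi\in C_c^\infty(\R^2)$.
\end{defin}

The definition contains no unknown besides $\rho$. The omission of the diagonal means that a point aggregate does not act on itself. We denote $X:=L^1({\rm d}v;(L^1\cap L^4)({\rm d}x))$ and state the macroscopic limit first.

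\begin{theorem}\label{Theorem1}
Let \eqref{tail}--\eqref{G3} hold and let $\rho^{in}$ be a nonnegative measure with mass $m\in(0,\infty)$. Let $f^{in}_\eps\in X$ be nonnegative with mass $m$, with $\rho_{f^{in}_\eps}\to\rho^{in}$ narrowly, and with
\begin{equation}\label{data}
  \int\|f^{in}_\eps(\cdot,v)\|_2\d v+\iint|v|f^{in}_\eps\d v\d x\le C\eps^{-1/2}\,.
\end{equation}
Then \eqref{kinetic}, \eqref{poisson} has a unique mild solution $f_\eps\in C([0,\infty);X)$. Every sequence $\eps\to0$ has a subsequence along which
\begin{align*}
 \rho_\eps(t)&\to\rho_t&&\text{narrowly, locally uniformly in }t\in[0,\infty)\,,\\
 f_\eps(t)&\to\rho_tM&&\text{narrowly, for every }t>0\,,
\end{align*}
where $\rho$ is a measure solution of \eqref{macro} with $\rho_0=\rho^{in}$.
\end{theorem}

Data independent of $\eps$ are admissible if their first velocity moment is finite. Moreover, every $\rho^{in}$ can be reached, by mollifying it on the scale $\eps^{1/2}$ and multiplying by $M$. The second result describes the limit.

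\begin{theorem}\label{Theorem2}
Let $\rho$ be a measure solution of \eqref{macro} with mass $m$. Then the following statements hold, with constants depending only on $\alpha$, $A$, and the indicated parameter $\theta$.
\begin{itemize}
\item[\emph{(i)}] \emph{(Partial regularity)} For $t>0$ let $\Sigma_t$ be the set of all $x$ such that $\rho$ does not have a bounded density in any neighborhood of $(x,t)$. Then $\Sigma_t$ is compact and ${\cal H}^{2-\alpha}(\Sigma_t)\le Cm$.
\item[\emph{(ii)}] \emph{(Uniqueness up to blow-up)} If $\rho_0\in L^\infty$, there is $T^*\in(0,\infty]$ such that $\|\rho_t\|_\infty$ is locally bounded on $[0,T^*)$ and tends to infinity as $t\uparrow T^*$ if $T^*<\infty$. All measure solutions with this initial datum coincide up to the time $T^*$.
\item[\emph{(iii)}] \emph{(Uniqueness beyond blow-up)} Two radially symmetric measure solutions with the same initial measure coincide for all times.
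\item[\emph{(iv)}] \emph{(Collapse)} For every $\theta\in(0,1)$ there are $d_\theta,T_\theta>0$ such that the condition $\int|x-x_0|^2\d\rho_0\le d_\theta\,m^{1+2/(2-\alpha)}$ for some $x_0$ implies
$$
  \frac1T\int_0^T\max_x\rho_t(\{x\})\d t\ge(1-\theta)m\qquad\text{for }T=T_\theta\,m^{\alpha/(2-\alpha)}\,.
$$
\item[\emph{(v)}] \emph{(Evaporation)} For all $t\ge t_*:=C_*\,m^{\alpha/(2-\alpha)}$ the measure $\rho_t$ has a density with $\|\rho_t\|_\infty\le Cm\,t^{-2/\alpha}$. Furthermore $\|\rho_t-m\,p(\cdot,t)\|_1\to0$ as $t\to\infty$, where $p$ is the fundamental solution of $\partial_t+A\La$.
\end{itemize}
\end{theorem}

Thus chemotactic collapse does occur for cells performing L\'evy flights, but it is transient, however large the population is. This differs from ordinary diffusion, where point aggregates only gain mass \cite{DS}. By (iv), the power of $m$ in the evaporation time is optimal.

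For $\rho^{in}\in L^\infty$, (ii) shows that the whole family $f_\eps$ converges up to the time $T^*$. By (iii) it converges for all times, if $f^{in}_\eps$ and $G$ are invariant under simultaneous rotations of their arguments. Without symmetry we do not prove uniqueness after $T^*$, and there the convergence is along subsequences.

Section 2 identifies the relevant scales formally. Theorem \ref{Theorem1} is proved in Sections 3 and 4, and Theorem \ref{Theorem2} in Sections 5 (part (i)), 6 (parts (ii) and (iii)), and 7 (parts (iv) and (v)).

\section{Formal asymptotics of an aggregate}

This section is heuristic and is not used in the proofs. Directed runs occur at the rate $1/\eps$ and cause displacements $\eps zv$, where $z$ is exponentially distributed. For the example \eqref{example}, an expansion to second order in the displacement gives
$$
  \partial_t\rho+\nabla\cdot(\rho c)+A\La\rho\approx\nabla^2:\nu_\eps\,,\qquad
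  \nu_\eps=\eps\rho\,\big(c\otimes c+\br{c}^2\,{\rm Id}\big)\,.
$$
The right hand side is negligible as long as $c$ is bounded. In a cluster of mass $m$ and radius $\ell$, however, $|c|\sim m/\ell$, and the right hand side balances the drift when $\ell\sim(\eps m)^{1/2}$. We therefore expect that the collapse is arrested at
$$
  \rho\sim\frac1\eps\,,\qquad\|\rho\|_2^2\sim\frac m\eps\,,\qquad\int|\nu_\eps|\d x\sim m^2\,.
$$
In particular $\nu_\eps$ does not tend to zero. It has the same size as the contribution of the cluster to $\iint H_\phi\,\rho\rho$, and \eqref{weak} asserts that these two terms cancel exactly.

On a macroscopic length scale $\ell$, attraction needs the time $\ell^2/m$ and fractional diffusion the time $\ell^\alpha$. Attraction is faster for $\ell\ll m^{1/(2-\alpha)}$, and diffusion for $\ell\gg m^{1/(2-\alpha)}$. A cell which jumps beyond this distance is lost to the aggregate, and the distance shrinks with the remaining mass. This suggests extinction after a time of the order $m^{\alpha/(2-\alpha)}$.

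\section{Uniform bounds}

The first lemma is a quantitative form of the fact that the divergence of a vector field vanishes almost everywhere on its zero set.

\begin{lemma}\label{level}
For every $\theta>0$ there is $C_\theta$ such that, for every disc $B$ of radius $r$, every $u\in W^{1,3/2}(B;\R^2)$ with $g:=-\nabla\cdot u\ge0$, and every $\lambda>0$,
$$
  \frac1{|B|}\int_{B\cap\{|u|\le\lambda\}}g\d x\le\theta\Big(\frac1{|B|}\int_B|\nabla u|^{3/2}\d x\Big)^{2/3}+C_\theta\frac\lambda r\,.
$$
\end{lemma}

\begin{proof}
By scaling, $B$ is the unit disc. Suppose that for each $n$ the inequality with $C_\theta=n$ fails for some $u_n,\lambda_n$. After dividing $u_n$ and $\lambda_n$ by the same number, the mean value of $|\nabla u_n|^{3/2}$ is one. Then $g_n$ is bounded in $L^{3/2}(B)$, and
$$
  \int_{E_n}g_n\d x>|B|(\theta+n\lambda_n)\,,\qquad E_n:=B\cap\{|u_n|\le\lambda_n\}\,.
$$
Hence $\lambda_n\to0$, and $|E_n|$ is bounded away from zero by the H\"older inequality. The Poincar\'e inequality now shows that $u_n$ is bounded in $W^{1,3/2}(B)$. A subsequence converges to some $u$, weakly in this space and almost everywhere. For $E=\{u=0\}$ it follows that $|E_n\setminus E|\to0$. Since $g_n\ge0$, and since $\nabla u=0$ almost everywhere on $E$,
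$$
  \int_{E_n}g_n\d x\le\int_Eg_n\d x+C|E_n\setminus E|^{1/3}\to-\int_E\nabla\cdot u\d x=0\,,
$$
a contradiction.
\end{proof}

The next estimate is the key to Theorem \ref{Theorem1}. It shows that directed runs reduce the $L^2$-norm of a very concentrated density.

\begin{lemma}\label{contraction}
Let $0\le f\in X$ have the density $\rho=\rho_f$ and the mass $m$. For $h>0$ define $P_h(f)(x):=\int\Gamma(f)(x-hv,v)\d v$. Then, with $C$ depending only on $G$,
$$
  \|P_h(f)\|_4\le C\|\rho\|_4\,,\qquad\|P_h(f)\|_2\le\frac12\|\rho\|_2+C\Big(\frac mh\Big)^{1/2}\,.
$$
\end{lemma}

\begin{proof}
Let $c=K*\rho$. Denote by $D_y$ the disc with center $y$ and radius $h\br{c(y)}$, and put
$$
  g_h(x):=\int\rho(y)\frac{\one_{D_y}(x)}{|D_y|}\d y\,.
$$
The substitution $y=x-hv$, the bound \eqref{G2}, and $\br{v}^{-q}\le C\sum_{j\ge0}2^{-3j}\one_{|v|<2^j}$ give
\begin{equation}\label{dyadic}
  P_h(f)\le C\sum_{j\ge0}2^{-j}g_{2^jh}\,.
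\end{equation}
With the Hardy--Littlewood maximal operator ${\cal M}$ we have $\int g_h|\psi|\d x\le\int\rho\,{\cal M}\psi\d y$. Since ${\cal M}$ is bounded on $L^{4/3}$, the first estimate follows by duality.

For the second one we write
$$
  \|g_h\|_2^2=\iint\rho(y)\rho(\tilde y)\frac{|D_y\cap D_{\tilde y}|}{|D_y||D_{\tilde y}|}\d\tilde y\d y\,.
$$
At the cost of a factor two, the integration can be restricted to $|c(\tilde y)|\le|c(y)|$. Then the two discs intersect only if $\tilde y$ lies in the concentric disc $2D_y$ with twice the radius. Therefore
$$
  \|g_h\|_2^2\le8\int\rho(y)\,\frac1{|2D_y|}\int_{2D_y\cap\{|c|\le\br{c(y)}\}}\rho(\tilde y)\d\tilde y\d y\,.
$$
Because of $\rho=-\nabla\cdot c$, Lemma \ref{level} applies to the inner integral, with $\lambda/r=1/(2h)$. Using the maximal inequality in $L^{4/3}$ once more, and $\|\nabla c\|_2=\|\rho\|_2$, we arrive at
$$
  \|g_h\|_2^2\le8\theta\int\rho\,\big({\cal M}|\nabla c|^{3/2}\big)^{2/3}\d y+4C_\theta\frac mh\le C\theta\|\rho\|_2^2+4C_\theta\frac mh\,.
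$$
It remains to insert this in \eqref{dyadic} and to choose $\theta$ small enough.
\end{proof}

The Hardy--Littlewood--Sobolev inequalities $\|K*g\|_4\le C\|g\|_{4/3}$ and $\|K*g\|_6\le C\|g\|_{3/2}$, combined with the Cauchy--Schwarz inequality and interpolation, imply for $g\ge0$
\begin{equation}\label{HLS}
  \int g|K*g|^2\d x\le C\|g\|_1\|g\|_2^2\,,\qquad\int g|K*g|^3\d x\le C\|g\|_1\|g\|_2^3\,.
\end{equation}
We abbreviate $b=\eps^{\alpha-1}$ and $Z=t/\eps^\alpha$. The mild formulation of \eqref{kinetic} reads
\begin{align}
  f_\eps(x,v,t)={}&e^{-Z}f^{in}_\eps(x-\eps Zv,v)\nonumber\\
  &+\int_0^Ze^{-z}\big[(1-b)\rho_\eps M+b\,\Gamma(f_\eps)\big](x-\eps zv,v,t-\eps^\alpha z)\d z\,.\label{mild}
\end{align}

\begin{theorem}\label{apriori}
Under the assumptions of Theorem \ref{Theorem1}, equation \eqref{mild} has a unique solution $f_\eps\in C([0,\infty);X)$. It is nonnegative, has mass $m$, and satisfies, with $C$ independent of $\eps$ and $t$,
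$$
  \|\rho_\eps\|_2^2+\int\rho_\eps\br{c_\eps}^2\d x\le\frac C\eps\,,\quad
  \int\rho_\eps\br{c_\eps}^3\d x\le\frac C{\eps^{3/2}}\,,\quad
  \iint|v|f_\eps\d v\d x\le\frac C{\eps^{1/2}}\,.
$$
\end{theorem}

\begin{proof}
Free transport is a strongly continuous group of isometries on $X$. By \eqref{G2}, \eqref{G3}, and $\|K*\rho\|_\infty\le C(\|\rho\|_1+\|\rho\|_4)$, the map $\Gamma$ is Lipschitz continuous on bounded subsets of $X$. It also preserves nonnegativity and mass. The contraction principle gives a unique maximal solution, which is nonnegative and conserves mass.

Integration of \eqref{mild} with respect to $v$ and the Minkowski inequality yield, for $k=2,4$,
\begin{align}
  \|\rho_\eps(t)\|_k\le{}&e^{-Z}\int\|f^{in}_\eps(\cdot,v)\|_k\d v\nonumber\\
  &+\int_0^Ze^{-z}\big[(1-b)\|\rho_\eps\|_k+b\,\|P_{\eps z}(f_\eps)\|_k\big](t-\eps^\alpha z)\d z\,.\label{volterra}
\end{align}
For $k=4$, Lemma \ref{contraction} and the Gronwall lemma show that $\|\rho_\eps\|_4$ stays bounded on finite time intervals. The same is then true for $\|c_\eps\|_\infty$, $\|\Gamma(f_\eps)\|_X$, and $\|f_\eps\|_X$, so that the solution is global.

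For $k=2$ fix $T$, and let $Y=\max_{[0,T]}\|\rho_\eps\|_2$ and $Y_0=\int\|f^{in}_\eps(\cdot,v)\|_2\d v$. Since $z^{-1/2}e^{-z}$ is integrable, \eqref{volterra} and Lemma \ref{contraction} give
$$
  \|\rho_\eps(t)\|_2\le e^{-Z}Y_0+(1-e^{-Z})\Big(1-\frac b2\Big)Y+Cb\Big(\frac m\eps\Big)^{1/2}\,,\qquad t\le T\,.
$$
If $Y\ge2Y_0$, then $Y_0\le(1-b/2)Y$, and we obtain $bY/2\le Cb(m/\eps)^{1/2}$. By \eqref{data}, in both cases $Y\le C\eps^{-1/2}$, independently of $T$. The bounds involving $c_\eps$ follow from \eqref{HLS}. The last bound follows from \eqref{mild}, \eqref{data}, and
$\iint|v|\Gamma(f_\eps)\d v\d x\le C\int\rho_\eps\br{c_\eps}\d x\le C\eps^{-1/2}$.
\end{proof}

\section{Rigorous asymptotics for all times}

In this section the proof of Theorem \ref{Theorem1} is completed. The second moments of the directed runs in strong fields are collected in the symmetric matrix
$$
  \nu_\eps:=\eps\,\one_{|c_\eps|>c_0}\int v\otimes v\;\Gamma(f_\eps)\d v\,,\qquad|\nu_\eps|\le C\eps\rho_\eps\br{c_\eps}^2\,.
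$$
By Theorem \ref{apriori}, it is bounded in $L^\infty({\rm d}t;L^1({\rm d}x))$.

\begin{lemma}\label{moment}
For every $\phi\in C_c^\infty(\R^2)$ we have, as $\eps\to0$ and locally uniformly in $t$,
\begin{equation}\label{approx}
  \int\phi\,\rho_\eps(t)\d x-\int\phi\d\rho^{in}=\int_0^t\Big({\cal B}(\rho_\eps,\phi)+\int\nabla^2\phi:\nu_\eps\d x\Big)\d s+o(1)\,.
\end{equation}
\end{lemma}

\begin{proof}
Following \cite{Mellet,AS}, we use the test function $\chi_\eps(x,v)=\int_0^\infty e^{-z}\phi(x+\eps zv)\d z$. It satisfies $\chi_\eps-\eps v\cdot\nabla_x\chi_\eps=\phi$, whence
\begin{align}
  \frac{\rm d}{{\rm d}t}\iint f_\eps\chi_\eps\d v\d x={}&\frac{1-b}{\eps^\alpha}\iint\rho_\eps M(\chi_\eps-\phi)\d v\d x\nonumber\\
  &+\frac1\eps\iint\Gamma(f_\eps)(\chi_\eps-\phi)\d v\d x\,.\label{tested}
\end{align}
Since $|\chi_\eps-\phi|\le C\eps|v|$, Theorem \ref{apriori} shows that $\iint f_\eps\chi_\eps\d v\d x=\int\rho_\eps\phi\d x+O(\eps^{1/2})$.

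As $M$ is even, the map $\phi\mapsto-\eps^{-\alpha}\int M(\chi_\eps-\phi)\d v$ is the Fourier multiplier with the symbol
$$
  \eps^{-\alpha}\int\frac{(\eps v\cdot k)^2}{1+(\eps v\cdot k)^2}M\d v
  =\gamma|k|^\alpha\int_{|w|>\eps|k|}\frac{w_1^2|w|^{-2-\alpha}}{1+w_1^2}\d w+O(\eps^{2-\alpha}|k|^2)\,.
$$
The symbol converges to $A|k|^\alpha$ and is bounded by $C\br{k}^2$. Therefore $\eps^{-\alpha}\int M(\chi_\eps-\phi)\d v$ converges uniformly to $-A\La\phi$.

In the last term of \eqref{tested} we expand $\chi_\eps$. By \eqref{G1} and the oddness of $K$, the first order term $\eps v\cdot\nabla\phi$ contributes
$$
  \int\rho_\eps c_\eps\cdot\nabla\phi\d x=\iint H_\phi(x,y)\rho_\eps(x)\rho_\eps(y)\d x\d y\,.
$$
Where $|c_\eps|\le c_0$, we estimate the remainder $\chi_\eps-\phi-\eps v\cdot\nabla\phi$ by $C\min\{\eps|v|,\eps^2|v|^2\}$. By \eqref{G2} its contribution is $O(\eps^{\alpha-1})$. Where $|c_\eps|>c_0$, we write the remainder as $\eps^2v\otimes v:\nabla^2\phi+O(\eps^3|v|^3)$. This produces the term with $\nu_\eps$, and an error bounded by $C\eps^2\int\rho_\eps\br{c_\eps}^3\d x=O(\eps^{1/2})$.
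\end{proof}

The integrand on the right hand side of \eqref{approx} is bounded by $C(\|\La\phi\|_\infty+\|\nabla^2\phi\|_\infty)$. By the Arzel\`a--Ascoli theorem and a diagonal argument, there are a subsequence and nonnegative measures $\rho_t$ such that $\int\phi\rho_\eps(t)\d x$ converges, locally uniformly in $t$, to the continuous function $\int\phi\d\rho_t$, for every $\phi\in C_c(\R^2)$.

Fix a smooth even function $\zeta$ with $\one_{B_1}\le\zeta\le\one_{B_2}$, and put $\zeta_R(x)=\zeta(x/R)$. The choice $\phi=\zeta_R$, $R\ge1$, gives
$$
  \Big|\int\zeta_R\d\rho_t-\int\zeta_R\d\rho^{in}\Big|\le CtR^{-\alpha}\,.
$$
Thus $\rho_t$ has mass $m$ and is tight on bounded time intervals. Consequently it is narrowly continuous, and the convergence is narrow, locally uniformly in $t$.

For $\psi\in C_c(\R^4)$ and $t>0$, the mild formulation shows that $\iint f_\eps(t)\psi\d v\d x$ equals
$$
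  \int_0^Ze^{-z}\iint\rho_\eps(x,t-\eps^\alpha z)M(v)\psi(x+\eps zv,v)\d v\d x\d z+O(e^{-Z}+b)\,.
$$
By dominated convergence and equality of the masses, $f_\eps(t)\to\rho_tM$ narrowly.

It remains to derive \eqref{weak}. We denote $a(x,t):=\rho_t(\{x\})$, which is an upper semicontinuous and therefore Borel measurable function.

\begin{lemma}\label{defect}
There is a bounded measurable family $(\sigma_t)$ of measures with values in the symmetric matrices, such that $\sigma_t$ is concentrated on the atoms of $\rho_t$ for almost every $t$, and
\begin{equation}\label{withdefect}
  \frac{\rm d}{{\rm d}t}\int\phi\d\rho_t={\cal B}(\rho_t,\phi)+\int\nabla^2\phi:{\rm d}\sigma_t\qquad\text{for all }\phi\in C_c^\infty(\R^2)\,.
\end{equation}
\end{lemma}

\begin{proof}
For $0<\delta<1$ define
$$
  \sigma_{\eps,\delta}(x):=\nu_\eps(x)-\frac{\rho_\eps(x)}{4\pi}\int\zeta_\delta(x-y)\frac{(x-y)\otimes(x-y)}{|x-y|^2}\rho_\eps(y)\d y\,,
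$$
which is bounded in $L^\infty({\rm d}t;L^1({\rm d}x))$ uniformly in $\eps$ and $\delta$. By Taylor expansion of $\nabla\phi$, the sum of the terms containing $H_\phi$ and $\nu_\eps$ in \eqref{approx} is
\begin{equation}\label{split}
  \iint(1-\zeta_\delta(x-y))H_\phi(x,y)\rho_\eps(x)\rho_\eps(y)\d x\d y+\int\nabla^2\phi:\sigma_{\eps,\delta}\d x+O(\delta)\,.
\end{equation}
We let first $\eps\to0$ and then $\delta\to0$ along subsequences. The first integrand in \eqref{split} is bounded and continuous, so the first integral tends to the off-diagonal integral in \eqref{weak}. The measures $\sigma_{\eps,\delta}\d x\d t$ converge weak* to a measure $\sigma=\sigma_t\d t$ with bounded $|\sigma_t|(\R^2)$. This proves \eqref{withdefect}. By Theorem \ref{apriori} we may also assume that $\mu_\eps:=\rho_\eps+\eps\rho_\eps^2$ converges weak* to a measure $\mu$ on $\R^2\times[0,\infty)$.

To locate $\sigma$, put $a_{\eps,\delta}=\zeta_{5\delta}*\rho_\eps$. The second part of $\sigma_{\eps,\delta}$ is bounded by $a_{\eps,\delta}\rho_\eps$. For the first part we tile the plane with squares $Q$ of side $\delta$, and denote by $3Q$ the concentric square of side $3\delta$. On $Q$, the mass outside of $3Q$ contributes at most $m/\delta$ to $|c_\eps|$. Applying \eqref{HLS} to $g=\rho_\eps\one_{3Q}$, and using $\|g\|_1\le a_{\eps,\delta}$ on $3Q$, we find
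$$
  \int_Q|\nu_\eps|\d x\le C\int_{3Q}a_{\eps,\delta}\,\eps\rho_\eps^2\d x+\frac{C\eps}{\delta^2}\int_Q\rho_\eps\d x\,.
$$
Let $0\le\psi\in C_c(\R^2\times[0,\infty))$ and $\psi_\delta(x,t)=\max_{|y-x|\le5\delta}\psi(y,t)$. Summation over the squares gives
$$
  \int_0^\infty\!\!\int\psi|\sigma_{\eps,\delta}|\d x\d t\le C\int_0^\infty\!\!\int\psi_\delta\,a_{\eps,\delta}\,\mu_\eps\d x\d t+C_\psi\frac\eps{\delta^2}\,.
$$
As $\eps\to0$, $a_{\eps,\delta}$ converges to $\zeta_{5\delta}*\rho_t$, locally uniformly in $(x,t)$. As $\delta\to0$, this function converges boundedly and at every point to $a$. Therefore $|\sigma|\le Ca\mu$, and $|\sigma|(\{a=0\})=0$.
\end{proof}

The last step does not use the kinetic equation. Its idea is that conservation of the center of mass keeps an atom at rest on the parabolic scale, and that a second order term is incompatible with an atom at rest.

\begin{lemma}\label{nodefect}
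The measures in Lemma \ref{defect} satisfy $\sigma_t=0$ for almost every $t$.
\end{lemma}

\begin{proof}
For an open disc $U$ with rational center and radius and for a rational $\kappa>0$, let $E_t=\{x\in U:a(x,t)>\kappa\}$, and consider the bounded measurable functions of time
\begin{equation}\label{four}
  \rho_t(E_t)\,,\qquad\rho_t(U\setminus E_t)\,,\qquad\sigma_t(E_t)\,,\qquad|\sigma_t|(U\setminus E_t)\,.
\end{equation}
Almost every $t_0$ is a Lebesgue point of all of these countably many functions. Fix such a $t_0$ and an atom $x_0$ of $\rho_{t_0}$, with mass $m_0$. We have to show that the matrix $\bar\sigma:=\sigma_{t_0}(\{x_0\})$ vanishes.

Choose $\kappa\in(2m_0/3,m_0)$. Given $0<\theta<m_0/3$, choose $U\ni x_0$ so small that $(\rho_{t_0}+|\sigma_{t_0}|)(U\setminus\{x_0\})<\theta$. Then $E_{t_0}=\{x_0\}$. We call a time $t$ \emph{good} if the quantities \eqref{four} differ from their values at $t_0$ by less than $\theta$. The good times have density one at $t_0$. At a good time $0<\rho_t(E_t)<2\kappa$ holds, so that $E_t$ consists of exactly one point $x(t)$.

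Let $\psi\in C_c^\infty(\R^2)$, $\phi(x)=\psi((x-x_0)/r)$, and $y(t)=(x(t)-x_0)/r$. In what follows, $o(1)$ refers to $r\to0$ for fixed $\theta$, and the constants in $O(\theta)$ are independent of $r$ and $\theta$. Uniformly over the good times,
\begin{align*}
  \int\phi\d\rho_t&=m_0\psi(y(t))+O(\theta)\,,\\
  r^2\int\nabla^2\phi:{\rm d}\sigma_t&=\bar\sigma:\nabla^2\psi(y(t))+O(\theta)\,,\\
  r^2{\cal B}(\rho_t,\phi)&=O(\theta)+o(1)\,.
\end{align*}
For the last line we use three facts. First, $r^2\La\phi=O(r^{2-\alpha})$. Second, $r^2H_\phi$ is bounded, and the pairs $x\ne y$ in $U\times U$ have $\rho_t\otimes\rho_t$-measure at most $4m\theta$. Third, $r^2H_\phi=o(1)$ outside of $U\times U$.

At all other times the right hand side of \eqref{withdefect} is $O(r^{-2})$. Hence, for good $t\in[t_0,t_0+r^2]$,
\begin{equation}\label{atom}
  m_0\big(\psi(y(t))-\psi(0)\big)=\frac1{r^2}\int_{\{s\in[t_0,t]\text{ good}\}}\bar\sigma:\nabla^2\psi(y(s))\d s+O(\theta)+o(1)\,.
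\end{equation}
We use this identity three times.

First take $\psi$ supported in $B_1$ with $\psi(0)=1$, and choose $s_0\in(0,1]$, independently of $\theta$, with $s_0|\bar\sigma|\,\|\nabla^2\psi\|_\infty\le m_0/2$. For small $\theta$ and $r$, \eqref{atom} implies $\psi(y(t))\ne0$, and hence $y(t)\in B_1$, for all good $t\in[t_0,t_0+s_0r^2]$.

Next take $\psi(y)=y_i$ on $B_1$. The integral in \eqref{atom} vanishes, and $y(t)=O(\theta)+o(1)$ follows for the same times.

Finally take $\psi(y)=y_iy_j$ on $B_1$ and a good time $t\in[t_0+s_0r^2/2,t_0+s_0r^2]$. Then \eqref{atom} gives $s_0|\bar\sigma_{ij}|\le O(\theta)+o(1)$. We let $r\to0$ and then $\theta\to0$.
\end{proof}

Thus $\rho$ is a measure solution, and Theorem \ref{Theorem1} is proved.

\begin{remark}
The order of the $L^2$ bound in Theorem \ref{apriori} is optimal. If $\eps\|\rho_\eps\|_2^2\to0$ in $L^1(0,T)$, then $\nu_\eps\to0$ there, and the trace of $\sigma_t$ is $-a\rho_t/(4\pi)$. By Lemma \ref{nodefect}, $\rho_t$ then has no atoms for almost every $t<T$. This is excluded for the data of Theorem \ref{Theorem2} (iv).
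\end{remark}

\section{Regularity of the limit}

From now on $\rho$ is an arbitrary measure solution. By truncation with $\zeta_R$ and dominated convergence, \eqref{weak} extends to smooth test functions which are bounded together with all their derivatives. It also extends to time dependent test functions of this kind, with the additional term $\int\partial_t\phi\d\rho_t$. The class of measure solutions is invariant under translations and under the scaling
\begin{equation}\label{scaling}
  \rho^R_t(E):=R^{\alpha-2}\rho_{R^\alpha t}(RE)\,.
\end{equation}

Let $p_n$ be the fundamental solution of $\partial_t+A\La$ in $\R^n$, so that $p=p_2$. It is smooth, positive, and self-similar, with $p_n(x,1)\le C\br{x}^{-n-\alpha}$ \cite{BG}. We also recall that radial functions $g_n$ on $\R^n$ and $g_{n+2}$ on $\R^{n+2}$, whose Fourier transforms are the same rapidly decreasing function of $|k|$, are related by
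\begin{equation}\label{walk}
  \partial_rg_n=-2\pi r\,g_{n+2}\,,\qquad r=|x|\,.
\end{equation}
These facts imply, for $j=0,1,2$ and $\ell=t^{1/\alpha}$,
\begin{equation}\label{kernel}
  |\nabla^jp(x,t)|\le C(\ell+|x|)^{-2-j}\,,\qquad p(x,t)\ge C^{-1}\ell^{-2}\quad\text{for }|x|\le\ell\,.
\end{equation}

The nonlinearity will be estimated in terms of $J_k(t,\ell):=\int(\ell+|x|)^{-k}\d\rho_t$. Suppose that $|\nabla\phi|\le(\ell+|x|)^{-k}$ and $|\nabla^2\phi|\le(\ell+|x|)^{-k-1}$ with $k=2$ or $k=3$. Then
\begin{equation}\label{pair}
  \iint_{x\ne y}|H_\phi|\d\rho_t\d\rho_t\le CJ_k(t,\ell)J_1(t,\ell)\,.
\end{equation}
Indeed, for $|x|\le|y|$ we have $|H_\phi|\le C(\ell+|x|)^{-k}(\ell+|y|)^{-1}$. This follows from the bound on $\nabla\phi$ if $|x-y|\ge(\ell+|y|)/2$, and from the bound on $\nabla^2\phi$ otherwise.

\begin{proposition}\label{criterion}
There are $\eta_0,C_0>0$, depending only on $\alpha$ and $A$, with the following property. Let $R>0$, $t_0\ge0$, $I=[t_0,t_0+2R^\alpha]$, and $0<\eta\le\eta_0$. If
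\begin{equation}\label{small}
  R^{\alpha-1}\int\frac{{\rm d}\rho_t(x)}{R+|x-x_0|}\le\eta\qquad\text{for at least one }t\in I\,,
\end{equation}
then $\rho_t\le C_0\eta R^{-\alpha}\d x$ on $B_R(x_0)$ for all $t\in[t_0+R^\alpha,t_0+2R^\alpha]$. If in addition $\rho_{t_0}\le\eta R^{-\alpha}\d x$ on $\R^2$, then the conclusion holds for all $t\in I$.
\end{proposition}

\begin{proof}
By \eqref{scaling} we may take $R=1$.

\emph{Step 1: The unit scale.} The function $\br{x}^{-1}$ satisfies $|\La\br{x}^{-1}|\le C\br{x}^{-1-\alpha}$, as is seen by splitting the singular integral for $\La$ at the distance $\br{x}/2$. By \eqref{weak} and by \eqref{pair} with $k=2$ and $\ell=1$, the function $W(t)=\int\br{x-x_0}^{-1}\d\rho_t$ obeys $|W'|\le C(W+W^2)$. For small $\eta_0$ this implies $W\le C\eta$ on all of $I$.

Now fix $x_1\in B_1(x_0)$ and a time $t_1$ for which the conclusion is claimed. After moving the origin to $x_1$, we have
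\begin{equation}\label{unit}
  J_1(t,1)\le C_1\eta\qquad\text{for }t\in I\,.
\end{equation}

\emph{Step 2: Induction over the scales.} Let $t_-=\max\{t_0,t_1-1\}$ and $D=C_2\eta$, where $C_2\ge2C_1$ will be chosen below. The other constants will not depend on $C_2$. We claim that for $r=1,\frac12,\frac14,\ldots$
\begin{equation}\label{claim}
  \rho_t(B_r)\le Dr^2\qquad\text{for all }t\in[t_-,t_1]\text{ with }t_1-t\le r^\alpha\,.
\end{equation}
For $r=1$ this follows from \eqref{unit}. Assume that it holds for all dyadic radii between $r$ and $1$. On $[t_-,t_1]$ we use the test function
$$
  \phi(x,t)=p(x,\ell(t)^\alpha)\,,\qquad\ell(t)=(t_1-t+r^\alpha)^{1/\alpha}\in[r,2]\,,
$$
which solves $\partial_t\phi=A\La\phi$. (Backward kernels have been used as test functions for blow-up criteria, for example in \cite{BZ}.)

At time $t$ the induction hypothesis applies to every dyadic radius in $[\ell(t),1]$. Hence $\rho_t(B_s)\le4Ds^2$ for $\ell(t)\le s\le1$. Summing over dyadic annuli in $B_1$, and using \eqref{unit} where $|x|\ge1$ or $\ell(t)\ge1$, we obtain
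$$
  J_1(t,\ell(t))\le CD\,,\qquad J_3(t,\ell(t))\le\frac{CD}{\ell(t)}\,.
$$
Now \eqref{weak}, \eqref{kernel}, and \eqref{pair} with $k=3$ give
$$
  \frac{\rm d}{{\rm d}t}\int\phi\d\rho_t\le\frac{CD^2}{\ell(t)}\le CD^2(t_1-t)^{-1/\alpha}\,.
$$
The right hand side is integrable, since $\alpha>1$.

At the time $t_-$ we have $\int\phi\d\rho_t\le C\eta$. If $t_-=t_1-1$, this follows from \eqref{kernel} and \eqref{unit}. Otherwise $t_-=t_0$, and it follows from the additional assumption and $\int p\d x=1$. Thus $\int\phi\d\rho_t\le C(\eta+D^2)$ on $[t_-,t_1]$. For $t_1-t\le r^\alpha$ we have $r\le\ell(t)\le2r$, and the lower bound in \eqref{kernel} implies
$$
  \rho_t(B_{r/2})\le C_3(\eta+D^2)(r/2)^2\,.
$$
We choose $C_2=2\max\{C_1,C_3\}$, and then $\eta_0\le(2C_2C_3)^{-1}$. This gives $C_3(\eta+D^2)\le D$ and completes the induction.

In particular, $\rho_{t_1}(B_r(x_1))\le Dr^2$ for all dyadic $r\le1$ and all $x_1\in B_1(x_0)$. The limit $r\to0$ shows $\rho_{t_1}\le(D/\pi)\d x$ on $B_1(x_0)$.
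\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem2} (i)]
The set $\Sigma_t$ is closed by its definition. Let $x\in\Sigma_t$. Proposition \ref{criterion} with $t_0=t-\frac32R^\alpha$ shows that
\begin{equation}\label{singular}
  \eta_0<R^{\alpha-1}\int\frac{{\rm d}\rho_t(y)}{R+|x-y|}=R^{\alpha-1}\int_0^\infty\frac{\rho_t(B_s(x))}{(R+s)^2}\d s\qquad\text{whenever }R^\alpha\le\frac{2t}3\,.
\end{equation}
For fixed $R$ the right hand side tends to zero as $|x|\to\infty$, so $\Sigma_t$ is bounded. If $\rho_t(B_s(x))\le\kappa s^{2-\alpha}$ for all $s\le s_0$, then the right hand side is at most
$$
  \kappa\int_0^\infty\frac{s^{2-\alpha}}{(1+s)^2}\d s+\frac{mR^{\alpha-1}}{s_0}\,.
$$
Letting $R\to0$, we conclude that $\limsup_{s\to0}s^{\alpha-2}\rho_t(B_s(x))\ge\kappa_0$ for all $x\in\Sigma_t$, with a constant $\kappa_0>0$. By the density theorem \cite[Theorem 6.9]{Mattila}, such a lower bound for the upper density at all points of $\Sigma_t$ implies ${\cal H}^{2-\alpha}(\Sigma_t)\le C\rho_t(\Sigma_t)/\kappa_0$.
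\end{proof}

\section{Uniqueness of the limit}

For a bounded density $g\ge0$ we shall use the elementary inequality
\begin{equation}\label{field}
  \sup_x\int\frac{g(y)}{|x-y|}\d y\le C\big(\|g\|_1\|g\|_\infty\big)^{1/2}\,.
\end{equation}
If a measure solution is bounded on the time interval $[s,t]$, the symmetrization can be undone. The test functions $p(\cdot,t-\tau)*\phi$ then lead to
\begin{equation}\label{duhamel}
  \rho_t=p(\cdot,t-s)*\rho_s-\int_s^t\nabla p(\cdot,t-\tau)*\big(\rho_\tau\,K*\rho_\tau\big)\d\tau\,,
\end{equation}
where the convolution includes a scalar product, and $\|\nabla p(\cdot,\tau)\|_1=C\tau^{-1/\alpha}$.

\begin{proof}[Proof of Theorem \ref{Theorem2} (ii)]
Suppose $\|\rho_{t_0}\|_\infty\le L$. By \eqref{field} there is $R=R(m,L)>0$ such that both assumptions of Proposition \ref{criterion} hold with $\eta=\eta_0$ for every $x_0$. So $\rho$ is bounded on $\R^2\times[t_0,t_0+2R^\alpha]$. Let $T^*$ be the supremum of all $T$ such that $\rho$ is bounded on $\R^2\times[0,T]$. It follows that $T^*>0$, and that $\|\rho_t\|_\infty\to\infty$ as $t\uparrow T^*$ if $T^*$ is finite.

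Let $\tilde\rho$ be another solution with the same initial datum. As long as both are bounded,
\begin{align*}
  \|\rho\,K*\rho-\tilde\rho\,K*\tilde\rho\|_{4/3}&\le\|\rho-\tilde\rho\|_{4/3}\|K*\rho\|_\infty+\|\tilde\rho\|_2\|K*(\rho-\tilde\rho)\|_4\\
  &\le C\|\rho-\tilde\rho\|_{4/3}\,.
\end{align*}
By \eqref{duhamel} and the Gronwall lemma with the integrable kernel $(t-\tau)^{-1/\alpha}$, the solutions agree before the smaller one of their blow-up times. These times are therefore equal, and by continuity the solutions also agree at $T^*$ if it is finite.
\end{proof}

For radial solutions we regard the mean density in the disc $B_r$ as a function on $\R^4$. For $\alpha=2$ this change of variables is classical (see, e.g., \cite{BCKSV}). By \eqref{walk} it is also compatible with the fractional Laplacian.

\begin{proof}[Proof of Theorem \ref{Theorem2} (iii)]
Let $\rho$ be radial and $t>0$. The set $\Sigma_t$ is invariant under rotations. It contains no circle, by (i) and $2-\alpha<1$. Thus $\Sigma_t\subset\{0\}$, and $N(r,t):=\rho_t(B_r)$ is absolutely continuous in $r>0$.

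For a radial test function $\phi$ put $\Psi=r^{-1}\partial_r\phi$. The mean value of $x\cdot(x-y)/|x-y|^2$ over a circle $|y|=s$ is $1$ for $s<|x|$ and $0$ for $s>|x|$. Hence the angular mean of $H_\phi$ is $-\Psi(\max\{|x|,|y|\})/(4\pi)$, and
$$
  \iint_{x\ne y}H_\phi\d\rho_t\d\rho_t=-\frac1{4\pi}\int_0^\infty\Psi\,\partial_r(N^2)\d r\,.
$$
Let $\Psi_0\in C_c^\infty(\R^4)$ be radial, and define $\phi_0(r)=-\int_r^\infty s\Psi_0(s)\d s$, which is a radial function in $C_c^\infty(\R^2)$. Then $\int\phi_0\d\rho_t=-\int_0^\infty\Psi_0Nr\d r$. We test \eqref{weak} with $\phi(\tau)=p_2(\cdot,t-\tau)*\phi_0$. By \eqref{walk}, the corresponding $\Psi(\tau)$ is the convolution $p_4(\cdot,t-\tau)*\Psi_0$ in $\R^4$. For two radial solutions with the same initial measure, subtraction gives
$$
  \int_0^\infty\Psi_0\,(N-\tilde N)(r,t)\,r\d r=\frac1{4\pi}\int_0^t\int_0^\infty\Psi(\tau)\,\partial_r(N^2-\tilde N^2)\d r\d\tau\,.
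$$
In terms of the radial functions on $\R^4$
$$
  w=\frac{N-\tilde N}{r^2}\,,\qquad F=\frac{\partial_r(N^2-\tilde N^2)}{4\pi r^3}\,,
$$
this means $w(t)=\int_0^tp_4(\cdot,t-\tau)*F(\tau)\d\tau$. Since $N$ and $\tilde N$ are monotone and bounded, $F\in L^\infty({\rm d}t;L^1(\R^4))$. Moreover $F=0$ almost everywhere on $\{w=0\}$.

Let $w_n$ and $F_n$ be the convolutions of $w$ and $F$ with $p_4(\cdot,1/n)$. Then $\partial_tw_n+A\La w_n=F_n$ holds in $L^1(\R^4)$. Since the semigroup is a contraction in $L^1$, we have $\int_{\R^4}\sign(w_n)\La w_n\d x\ge0$, and therefore
$$
  \|w_n(t)\|_{L^1(\R^4)}\le\int_0^t\int_{\R^4}F_n\,\sign(w_n)\d x\d\tau\,.
$$
For each $\tau$, $F_n\to F$ in $L^1$ and $w_n\to w$ almost everywhere. As $F$ vanishes on $\{w=0\}$, we can pass to the limit. With $\sign(w)=\sign(N^2-\tilde N^2)$ we obtain
\begin{align*}
  \|w(t)\|_{L^1(\R^4)}&\le\frac\pi2\int_0^t\int_0^\infty\partial_r|N^2-\tilde N^2|\d r\d\tau\\
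  &=-\frac\pi2\int_0^t\big|\rho_\tau(\{0\})^2-\tilde\rho_\tau(\{0\})^2\big|\d\tau\le0\,,
\end{align*}
where the equality of the total masses has been used. Hence $N=\tilde N$.
\end{proof}

\section{Formation and evaporation of aggregates}

Collapse is shown by a truncated second moment, as in the blow-up proofs for regular solutions (compare \cite{BK}). A measure solution cannot cease to exist, so the usual contradiction turns into a lower bound for its largest atom.

\begin{proof}[Proof of Theorem \ref{Theorem2} (iv)]
By a translation and by \eqref{scaling} with $R=m^{1/(2-\alpha)}$, we may assume $x_0=0$ and $m=1$. Let $m_1(t)=\max_x\rho_t(\{x\})$. Then
$$
  (\rho_t\otimes\rho_t)(\{x\ne y\})=1-\sum_x\rho_t(\{x\})^2\ge1-m_1(t)\,.
$$
Choose a smooth function $\psi$, constant outside of $B_2$, with $\min\{1,|x|^2\}\le\psi\le|x|^2$. For $0<R\le1$ put $\phi(x)=R^2\psi(x/R)$ and $V(t)=\int\phi\d\rho_t$. We have $|\La\phi|\le CR^{2-\alpha}$ and $|H_\phi|\le C$, so that $V(t)\le V(0)+Ct$. Furthermore $H_\phi=-1/(2\pi)$ on $B_R\times B_R$, and $\rho_t(\R^2\setminus B_R)\le V(t)/R^2$. Therefore \eqref{weak} gives
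$$
  V'(t)\le-\frac{1-m_1(t)}{2\pi}+CR^{2-\alpha}+C\,\frac{V(0)+t}{R^2}\,.
$$
Assume $\int|x|^2\d\rho_0\le R^4$, and integrate up to $T=R^3$. Since $V(T)\ge0$,
$$
  \frac1T\int_0^T(1-m_1(t))\d t\le C(R^{2-\alpha}+R)\,.
$$
We choose $R$ so small that the right hand side is at most $\theta$, and set $d_\theta=R^4$ and $T_\theta=R^3$.
\end{proof}

Evaporation is a consequence of the fact that, for $\alpha<2$, every finite mass satisfies the smallness condition \eqref{small} on large scales.

\begin{proof}[Proof of Theorem \ref{Theorem2} (v)]
Given $t>0$, take $t_0=0$ and $R=(t/2)^{1/\alpha}$. For every $x_0$, the left hand side of \eqref{small} is at most $\eta:=mR^{\alpha-2}$. We have $\eta\le\eta_0$ as soon as
$$
  t\ge t_*:=2\,(m/\eta_0)^{\alpha/(2-\alpha)}\,.
$$
For these times Proposition \ref{criterion} gives $\|\rho_t\|_\infty\le C_0mR^{-2}=Cm\,t^{-2/\alpha}$.

By \eqref{field}, it follows that $\|K*\rho_\tau\|_\infty\le Cm\,\tau^{-1/\alpha}$ for $\tau\ge t_*$. Now \eqref{duhamel} implies
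$$
  \|\rho_t-p(\cdot,t-t_*)*\rho_{t_*}\|_1\le Cm^2\int_{t_*}^t(t-\tau)^{-1/\alpha}\tau^{-1/\alpha}\d\tau\le Cm^2\,t^{1-2/\alpha}\,,
$$
which tends to zero. Finally, by self-similarity,
$$
  \|p(\cdot,t-t_*)*\rho_{t_*}-m\,p(\cdot,t)\|_1\le\int\big\|p(\cdot-t^{-1/\alpha}y,1-t_*/t)-p(\cdot,1)\big\|_1\d\rho_{t_*}(y)\,,
$$
and the right hand side tends to zero by dominated convergence.
\end{proof}

\end{document}
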